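\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\us}{\underline{s}}
\newcommand{\os}{\overline{s}}
\newcommand{\Lg}{\mathrm{L}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Irregular double-phase evolution problem: a short proof]
{Irregular double-phase evolution problem: a short proof of existence and global regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
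We give a short proof of the existence and regularity theorem of Arora and Shmarev for the Dirichlet problem
\[
u_t-\div\left(a(z)|\nabla u|^{p(z)-2}\nabla u+b(z)|\nabla u|^{q(z)-2}\nabla u\right)=f(z),\qquad z\in Q_T=\Omega\times(0,T),\quad\Omega\subset\mathbb R^N,
\]
with Sobolev coefficients $a,b$ and initial datum in $W^{1,r}_0(\Omega)$. The unique strong solution satisfies
\begin{itemize}
\item $|\nabla u|\in L^\infty(0,T;L^r(\Omega))$,
\item $|\nabla u|^{\min\{p,q\}+r-2+\frac{2r}{N}}\in L^1(Q_T)$, where the exponent is optimal,
\item $a|\nabla u|^{\frac{p+r-2}{2}}+b|\nabla u|^{\frac{q+r-2}{2}}\in L^2(0,T;W^{1,2}(\Omega))$.
\end{itemize}
For $r\ge\frac{N(N+4)}{N+2}$ this contains the theorem exactly as it was stated. For every smaller $r$ we show that the stated order of integrability is false. With that order corrected, the theorem follows under its original hypotheses if $N\le3$ or $r\ge\frac{4N}{N+2}$. In the remaining range we need one more inequality between the parameters, and we show that it cannot be omitted.
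\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain with $\partial\Omega\in C^{2+\beta}$, $\beta\in(0,1)$, and write $z=(x,t)$. This paper concerns the problem
\begin{equation}\label{eq:main}
\begin{split}
&u_t-\div A(z,\nabla u)=f\quad\text{in }Q_T=\Omega\times(0,T),\qquad A(z,\xi)=\left(a(z)|\xi|^{p(z)-2}+b(z)|\xi|^{q(z)-2}\right)\xi,\\
&u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0\ \text{ in }\Omega .
\end{split}
\end{equation}
Put $\us=\min\{p,q\}$, $\os=\max\{p,q\}$ and $\os^+=\max_{\overline Q_T}\os$. The standing assumptions are
\begin{gather}
p,q\in C^{0,1}(\overline Q_T),\qquad \mu:=\min_{\overline Q_T}\us>\frac{2N}{N+2},\label{eq:pq}\\
0\le a,b\in L^\infty(Q_T),\qquad a+b\ge\alpha>0,\qquad |\nabla a|,|\nabla b|,a_t,b_t\in L^d(Q_T),\quad 2<d<\infty,\label{eq:ab}\\
u_0\in W^{1,r}_0(\Omega),\quad \max\{2,\os^+\}\le r<\infty,\qquad f\in L^\sigma(Q_T),\quad \sigma\ge\sigma_r:=\frac{\mu+r-2+2r/N}{\mu-1+r/N}.\label{eq:data}
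\end{gather}
The number $\sigma_r$ increases with $r$, and $2\le\sigma_r<N+2$ for $r\ge\mu$. Thus the inequality $\sigma\ge\sigma_r$ is automatic if $\sigma\ge N+2$. Otherwise it reads $r\le\frac{N(\mu(\sigma-1)-\sigma+2)}{N+2-\sigma}$, which is the form used in \cite{AS}. We abbreviate
\[
\gamma(z)=|p(z)-q(z)|,\qquad m(z)=\us(z)+r-2 .
\]

Arora and Shmarev \cite[Theorems 2.1, 2.2]{AS} assume \eqref{eq:pq}--\eqref{eq:data} together with
\begin{equation}\label{eq:AS}
\sigma>2,\qquad \max_{\overline Q_T}\gamma<\frac2{N+2},\qquad d>2+\frac{N+2}{2}\left(\os^++r\right).
\end{equation}
They assert that \eqref{eq:main} has a unique strong solution, that its gradient stays bounded in $L^r(\Omega)$, that it has the second-order regularity described in the abstract, and that
\begin{equation}\label{eq:printed}
\int_{Q_T}|\nabla u|^{\us(z)+r+s}\,dz\le C\qquad\text{for every }s\in\left(0,\tfrac4{N+2}\right).
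\end{equation}
In their sequel \cite{AS26} the result is quoted with the exponent $\us+r-2+s$, which we call the \emph{corrected exponent}. We address two questions.
\begin{itemize}
\item \textit{Can these conclusions be derived briefly from textbook results?}
\item \textit{For which values of the parameters are they true?}
\end{itemize}
Our proof uses, in place of \eqref{eq:AS}, the single balance condition
\begin{equation}\label{eq:balance}
\gamma(z)+\frac{m(z)+2\gamma(z)}{d-2}<\min\left\{1,\frac rN\right\}\qquad\text{in }\overline Q_T .
\end{equation}
It follows from \eqref{eq:AS} if $N\le3$ or $r\ge\frac{4N}{N+2}$. In the remaining range, \eqref{eq:AS} alone is in general insufficient for the conclusions, even with the corrected exponent. The argument is related to earlier work as follows.

\textbf{(a) Global second-order estimates.} For the evolution $p$-Laplace equation such estimates were proved by Cianchi and Maz'ya \cite{CM}. Arora and Shmarev treated the $p(z)$-Laplacian with data in $W_0^{1,r}$ in \cite{AS25}, and double-phase fluxes with Lipschitz coefficients in \cite{AS23}. From \cite{AS23,AS25,AS} we take three ideas: to multiply the equation by a regularized $r$-Laplacian and use Green's formula, to gain integrability of $\nabla u$ by integrating by parts against $u$, and to control the free term by a Sobolev inequality on time slices.

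\textbf{(b) Irregular coefficients.} Local gradient bounds under $(p,q)$-growth with Sobolev coefficients were obtained by De Filippis \cite{DF}. The only argument for the global theorem known to us is that of \cite{AS}. The sequel \cite{AS26} proves related estimates for $\mu>\frac{2(N+1)}{N+2}$, with a lower bound on $d$ that tends to infinity as $\max\gamma\to\frac2{N+2}$. It relies on the solvability and interpolation lemmas of \cite{AS}.

\textbf{(c) Devices from the theory of $(p,q)$-growth.} Regularization by a small term of higher growth is standard, see \cite{BDM,DF}. It is also known that better integrability of $u$ permits a larger gap between $p$ and $q$. See Ok \cite{Ok} for elliptic and Kim and Oh \cite{KO} for parabolic double-phase problems.

Compared with \cite{AS}, the proof is shortened in four places.
\begin{enumerate}
\item We regularize by adding an $r$-Laplacian, so that classical solutions come directly from \cite{LSU}. This replaces the Galerkin construction, the H\"older theory of gradients for variable exponents, its extension to the boundary, and the fixed-point argument. One passage to the limit suffices instead of two.
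\item Both interpolation inequalities come from the embedding $W^{1,1}\subset L^{N/(N-1)}$. They do not involve $a$ or $b$, and they need no covering of the domain.
\item The flux is differentiated as a whole. One matrix identity gives coercivity, and one function bounds all errors caused by $a,b,p,q$, in the interior and on the boundary.
\item The free term is estimated once, at $\sigma=\sigma_r$, by H\"older's inequality.
\end{enumerate}
We add one step, an $L^k$ bound for $u$ (Lemma \ref{le:Lk}), which is what allows us to reach the values of $d$ in \eqref{eq:AS}. No result of \cite{AS23,AS25,AS,AS26} is used.

\section{Main results}

\subsection{The function spaces}
Let $\mathbb W_{\os(\cdot)}(Q_T)$ be the set of $\phi\in L^2(Q_T)$ such that $\phi(\cdot,t)\in W^{1,1}_0(\Omega)$ for a.e.\ $t$ and $|\nabla\phi|^{\os(z)}\in L^1(Q_T)$. We need only one fact about variable exponents \cite[Chapters 9, 11]{DHHR}: if $n:\overline\Omega\to(1,\infty)$ is Lipschitz, then $C_c^\infty(\Omega)$ is dense in $\{\phi\in W^{1,1}_0(\Omega):|\nabla\phi|^{n(x)}\in L^1(\Omega)\}$ for the Luxemburg norm of the gradient.

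\subsection{The main results}
The notion of solution is that of \cite{AS}.

\begin{definition}[Strong solution]\label{def:sol}
A strong solution of \eqref{eq:main} is a function $u\in C([0,T];L^2(\Omega))\cap\mathbb W_{\os(\cdot)}(Q_T)$ with $u(\cdot,0)=u_0$, $u_t\in L^2(Q_T)$ and $A(z,\nabla u)\cdot\nabla u\in L^\infty(0,T;L^1(\Omega))$, such that
\begin{equation}\label{eq:weak}
\int_{Q_T}\left(u_t\phi+A(z,\nabla u)\cdot\nabla\phi-f\phi\right)dz=0\qquad\text{for all }\phi\in\mathbb W_{\os(\cdot)}(Q_T).
\end{equation}
\end{definition}

By \textbf{data} we mean $N,\Omega,T,p,q,\alpha,d,r,\sigma$ and the norms of $a,b,u_0,f$ in \eqref{eq:ab}, \eqref{eq:data}.

\begin{theorem}\label{th:1}
Let \eqref{eq:pq}--\eqref{eq:data} and \eqref{eq:balance} hold. Then \eqref{eq:main} has exactly one strong solution, and
\begin{equation}\label{eq:th1}
\|u_t\|_{2,Q_T}^2+\esssup_{(0,T)}\int_\Omega|\nabla u|^r\,dx+\int_{Q_T}|\nabla u|^{\us(z)+r-2+\frac{2r}N}\,dz\le C(\mathbf{data}).
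\end{equation}
\end{theorem}

\begin{theorem}\label{th:2}
Under the same assumptions, $\mathcal G=a|\nabla u|^{\frac{p+r-2}2}+b|\nabla u|^{\frac{q+r-2}2}$ satisfies
\[
\|\mathcal G\|_{L^2(0,T;W^{1,2}(\Omega))}\le C(\mathbf{data}).
\]
\end{theorem}

\begin{corollary}\label{cor:AS}
Assume the hypotheses \eqref{eq:pq}--\eqref{eq:AS} of \cite{AS}.
\begin{itemize}
\item[(i)] If $r\ge\frac{N(N+4)}{N+2}$, Theorems 2.1 and 2.2 of \cite{AS} hold as stated, including \eqref{eq:printed}.
\item[(ii)] They hold with the corrected exponent whenever \eqref{eq:balance} is satisfied. This is always the case if $N\le3$ or $r\ge\frac{4N}{N+2}$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $r_*=\frac2{N+2}$. Since $m+2\gamma=\os+r-(2-\gamma)$ and $\os^+\le r$, \eqref{eq:AS} gives
\[
\gamma+\frac{m+2\gamma}{d-2}<r_*+r_*\left(1-\frac{2-r_*}{2r}\right)<\frac4{N+2}\le1 .
\]
This proves \eqref{eq:balance} if $r\ge\frac{4N}{N+2}$, in particular if $N=2$. If $N=3$, the middle expression equals $\frac45-\frac8{25r}$, which is less than $\frac r3$ for $r\ge2$. Now (ii) follows from $\frac{2r}N>\frac4{N+2}$. In case (i) we have $r>\frac{4N}{N+2}$ and $\frac{2r}N-2\ge\frac4{N+2}$.
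\end{proof}

The restrictions in Corollary \ref{cor:AS} are forced by the following counterexamples.

\begin{proposition}\label{pro:sharp}
\begin{itemize}
\item[(i)] Let $p=q=2$, $r\ge2$ and $n>r+\frac{2r}N$. There are data satisfying \eqref{eq:pq}--\eqref{eq:AS} whose strong solution has $|\nabla u|\notin L^n(Q_T)$. Hence the exponent in \eqref{eq:th1} is optimal, and \eqref{eq:printed} fails for every $r<\frac{N(N+4)}{N+2}$.
\item[(ii)] Let $p>q>\frac{2N}{N+2}$ be constants, $\max\{2,p\}\le r\le N$, $d>2$, and let \eqref{eq:balance} hold with $>$ in place of $<$. There are data satisfying \eqref{eq:ab}, \eqref{eq:data} with $\sigma>2$ whose strong solution has $\mathcal G\notin L^2(0,T;W^{1,2}(\Omega))$.
\item[(iii)] Let $N=4$, $r=2$, $p=1.83$, $q=1.5$, $d=14$, $\sigma=2.5$. There are data satisfying \eqref{eq:pq}--\eqref{eq:AS} whose strong solution has $|\nabla u|\notin L^\infty(0,T;L^r(\Omega))$.
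\end{itemize}
\end{proposition}

\begin{remark}
The only parameters admitted in \cite{AS} and not covered here have $N\ge4$, $r<\frac{4N}{N+2}$ and violate \eqref{eq:balance}. For constant exponents, the conclusions of \cite{AS} taken together are then false even with the corrected exponent, except possibly when the two sides of \eqref{eq:balance} are equal. We do not decide whether a strong solution, without the estimates, always exists for these parameters. The discrepancy comes from the use of \cite[Corollary 4.1]{AS} with the parameter $r$, where the available second-order term corresponds to $r-2$.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:reg} introduces the approximate solutions, and Section \ref{sec:interp} contains two inequalities for functions of $x$. A differential inequality is derived in Section \ref{sec:second} and integrated in Section \ref{sec:unif}. Section \ref{sec:limit} completes the proof of the theorems. Proposition \ref{pro:sharp} plays no part in that proof and is established in Appendix \ref{sec:ex}.

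We write $u_{xx}$ for the spatial Hessian, $|\cdot|$ for the Euclidean norm of vectors and matrices, and $\Lg(h)=1+|\ln h|$. In the estimates of solutions, $c$ and $C$ are positive constants depending only on the \textbf{data}. Since $Q_T$ is bounded, we may and do assume that $\sigma=\sigma_r$.

\section{Regularized problem with smooth data}\label{sec:reg}

\subsection{Existence of a classical solution}
Condition \eqref{eq:balance} says that $(m+2\gamma)\frac d{d-2}<m+\frac2N\min\{r,N\}$. We can therefore fix numbers $\kappa$ and $r_0<\min\{r,N\}$ such that
\begin{equation}\label{eq:kappa}
\frac4{N+2}<\kappa<\frac{2r_0}N,\qquad (m+2\gamma)\frac d{d-2}<m+\kappa\quad\text{in }\overline Q_T .
\end{equation}
Set $k=\frac{Nr_0}{N-r_0}$. Then $k>2$, $\kappa<\frac{2k}{N+k}$ and $m+\kappa>2$.

Extend $a,b,p,q$ to a neighbourhood of $\overline Q_T$ by reflection in $\partial\Omega$ and in $t=0,T$, and mollify at scale $\epsilon\in(0,1)$. The inequalities $a,b\ge0$, $a+b\ge\alpha$, $\mu\le p,q\le r$ persist, and the norms in \eqref{eq:pq}, \eqref{eq:ab} stay bounded. As $\epsilon\to0$, the coefficients converge a.e.\ and the exponents converge uniformly. Thus \eqref{eq:kappa} holds for all small $\epsilon$, with a margin independent of $\epsilon$. Approximate $u_0$ in $W_0^{1,r}(\Omega)$ and $f$ in $L^\sigma(Q_T)$ by smooth compactly supported functions.

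Until the end of Section \ref{sec:unif}, the letters $a,b,p,q,f,u_0$ denote these approximations, and $\us,\os,m,\gamma$ are formed from them. The number $\mu$ is unchanged. Consider the problem
\begin{equation}\label{eq:reg}
\begin{split}
&u_t-\div(F\nabla u)=f\ \text{ in }Q_T,\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0,\\
&F=F(z,v)=av^{p-2}+bv^{q-2}+\epsilon v^{r-2},\qquad v=(\epsilon^2+|\nabla u|^2)^{1/2}.
\end{split}
\end{equation}
We write $F_x$ for the gradient of $F$ in $x$ at fixed $v$. The derivative of the flux $F\nabla u$ with respect to $\nabla u$ is $FP$, where
\begin{equation}\label{eq:P}
P=I+\frac{vF_v}{F}\,\frac{\nabla u\otimes\nabla u}{v^2},\qquad \mu-2\le\frac{vF_v}F\le r-2,\qquad\min\{1,\mu-1\}I\le P\le(r-1)I .
\end{equation}

We use the following special case of \cite[Ch.~VI, Theorem 4.1]{LSU}.

\begin{proposition}\label{pro:LSU}
Let the symmetric matrix $M(z,\xi)$ and the function $B(z,\xi)$ be smooth in $\overline Q_T\times\mathbb R^N$, and put $\langle\xi\rangle=1+|\xi|$. Suppose that the eigenvalues of $M$ lie between two positive multiples of $\langle\xi\rangle^{r-2}$ and that, uniformly in $z$ as $|\xi|\to\infty$,
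\[
\langle\xi\rangle^3|M_\xi|+\langle\xi\rangle|B_\xi|+|B|=O(\langle\xi\rangle^r),\qquad\langle\xi\rangle^2|M_x|+|B_x|=o(\langle\xi\rangle^{r+1}).
\]
If $u_0\in C_c^\infty(\Omega)$ and $B((x,0),0)=0$ on $\partial\Omega$, then the equation $u_t=\tr(M(z,\nabla u)u_{xx})+B(z,\nabla u)$ has a solution $u\in C^{2+\beta,1+\beta/2}(\overline Q_T)$ with initial value $u_0$ and zero lateral values.
\end{proposition}

For \eqref{eq:reg} we have $M=FP$ and $B=F_x\cdot\xi+f$. When $\epsilon$ is fixed, $v$ is comparable to $\langle\xi\rangle$, and $F$ is comparable to $\langle\xi\rangle^{r-2}$ because $p,q\le r$. Each derivative in $\xi$ lowers the growth by one power, and each derivative in $x$ costs at most a logarithm. Hence \eqref{eq:reg} has a solution $u\in C^{2+\beta,1+\beta/2}(\overline Q_T)$. Only its smoothness is used below.

\subsection{Integrability of the solution}

\begin{lemma}\label{le:Lk}
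The solution of \eqref{eq:reg} satisfies $\sup_{(0,T)}\|u(\cdot,t)\|_{k,\Omega}\le C$.
\end{lemma}

\begin{proof}
Let $n=k-2+\mu(1+k/N)$. Substituting the value of $k$, we find $\frac n{n-(k-1)}=\sigma_{r_0}\le\sigma$. Multiply \eqref{eq:reg} by $|u|^{k-2}u$ and integrate. Since $F|\nabla u|^2\ge\frac\alpha2(|\nabla u|^\mu-1)$ and $W_0^{1,r}(\Omega)\subset L^k(\Omega)$,
\[
E_0:=\sup_{(0,T)}\int_\Omega|u|^k\,dx+\int_{Q_T}|u|^{k-2}|\nabla u|^\mu\,dz\le C+C\int_{Q_T}(1+|f|)|u|^{k-1}\,dz\le C+C\|u\|_{n,Q_T}^{k-1}.
\]
Apply the Gagliardo--Nirenberg inequality
\[
\int_\Omega|w|^{\mu(1+l/N)}\,dx\le C\left(\int_\Omega|w|^l\,dx\right)^{\mu/N}\int_\Omega|\nabla w|^\mu\,dx,\qquad w\in W_0^{1,\mu}(\Omega),\quad l\ge1,
\]
to $w=|u|^{(k-2+\mu)/\mu}$ with $l=\frac{k\mu}{k-2+\mu}$. It gives $\|u\|_{n,Q_T}^n\le CE_0^{1+\mu/N}$, so that $E_0\le C+CE_0^{(k-1)(1+\mu/N)/n}$. The last exponent is less than one, because $n-(k-1)(1+\mu/N)=\mu-1+\mu/N>0$.
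\end{proof}

\section{Interpolation inequalities}\label{sec:interp}

In this section $u\in C^2(\overline\Omega)$ is any function vanishing on $\partial\Omega$, and $m\ge1$ is any Lipschitz function on $\overline\Omega$. The constants may depend on $\|m\|_{C^{0,1}}$, but not on $\epsilon$. With $v$ as in \eqref{eq:reg}, put
\[
V=\max\{1,v\},\qquad \D_m=\int_{\{v>1\}}v^{m-2}|u_{xx}|^2\,dx .
\]
Let $h\ge1$ and $n$ be Lipschitz functions and $l>0$. H\"older's inequality and the embedding $W^{1,1}(\Omega)\subset L^{N/(N-1)}(\Omega)$, applied to $h^{n-l/N}$, give
\begin{equation}\label{eq:sob}
\int_\Omega h^n\,dx\le C\left(\int_\Omega h^l\,dx\right)^{1/N}\int_\Omega h^{n-l/N}\left(\frac{|\nabla h|}h+\Lg(h)\right)dx .
\end{equation}

\begin{lemma}\label{le:crit}
We have
\[
\int_\Omega V^{m+2r/N}\,dx\le C\left(\int_\Omega V^r\,dx\right)^{2/N}\left(\D_m+\int_\Omega V^m\Lg(V)^2\,dx\right).
\]
\end{lemma}

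\begin{proof}
Take $h=V$, $l=r$ and $n=m+2r/N$ in \eqref{eq:sob}. Write $V^{n-r/N}=V^{n/2}V^{m/2}$, apply the Cauchy--Schwarz inequality, and use $|\nabla V|\le|u_{xx}|\mathbf 1_{\{v>1\}}$.
\end{proof}

\begin{lemma}\label{le:interp}
Let $k\ge1$, $0<\kappa<\frac{2k}{N+k}$, $m+\kappa\ge2$ and $\|u\|_{k,\Omega}\le M_0$. For every $\delta>0$,
\[
\int_\Omega V^{m+\kappa}\,dx\le\delta\,\D_m+C(\delta,k,\kappa,M_0).
\]
\end{lemma}

\begin{proof}
Put $n=m+\kappa$, $U=1+|u|$, $\theta=\frac2{2-\kappa}$ and $\lambda=1+\frac kN-\theta$. The assumption on $\kappa$ gives $0<\lambda<k/N$. The Lipschitz field $Z=(V^{n-1}-1)\nabla u/V$ vanishes where $v\le1$, and
\begin{gather*}
Z\cdot\nabla u\ge(V^{n-1}-1)(V-1)\ge\tfrac12V^n-C,\\
|\div Z|\le C\left(V^{n-2}|u_{xx}|\mathbf 1_{\{v>1\}}+V^{n-1}\ln V\right)\le CV^{\frac{n+\kappa-2}2}\left(V^{\frac{m-2}2}|u_{xx}|\mathbf 1_{\{v>1\}}+V^{\frac n2}\right).
\end{gather*}
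Insert these bounds in $\int_\Omega Z\cdot\nabla u\,dx=-\int_\Omega u\div Z\,dx$ and apply Young's inequality twice:
\begin{equation}\label{eq:parts}
\begin{split}
\int_\Omega V^n\,dx&\le\frac\delta4\D_m+\frac14\int_\Omega V^n\,dx+C_\delta\int_\Omega U^2V^{n-(2-\kappa)}\,dx\\
&\le\frac\delta4\D_m+\frac12\int_\Omega V^n\,dx+C'_\delta\int_\Omega U^{\theta n}\,dx .
\end{split}
\end{equation}
Next use \eqref{eq:sob} with $h=U$, $l=k$ and the exponent $\theta n$. For any $\eta>0$, Young's inequality gives
\[
\int_\Omega U^{\theta n}\,dx\le C\int_\Omega\left(U^{\theta(n-1)-\lambda}V+U^{\theta n-\lambda}\right)dx\le\eta\int_\Omega V^n\,dx+C_\eta\int_\Omega U^{\theta n-\lambda}\,dx .
\]
Since $C_\eta U^{\theta n-\lambda}\le\frac12U^{\theta n}+C'_\eta$, we get $\int_\Omega U^{\theta n}\,dx\le2\eta\int_\Omega V^n\,dx+C''_\eta$. Substitute this in \eqref{eq:parts} with $\eta=1/(8C'_\delta)$.
\end{proof}

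\section{Estimates involving the second-order derivatives}\label{sec:second}

We need two identities. First, if $X,Y\in C^1(\overline\Omega)^N$ are normal to $\partial\Omega$, then
\begin{equation}\label{eq:green}
\int_\Omega\div X\div Y\,dx=\int_\Omega\tr(\nabla X\,\nabla Y)\,dx-\int_{\partial\Omega}(X\cdot Y)\tr\mathcal B\,dS .
\end{equation}
Here $\nabla X$ is the Jacobian matrix and $\mathcal B$ is the second fundamental form of $\partial\Omega$, which is bounded. This is \cite[Theorem 3.1.1.1]{Gr} for normal fields, after polarization. Second, for the solution of \eqref{eq:reg} and any smooth $\Psi(z,\xi)$,
\begin{equation}\label{eq:chain}
\frac d{dt}\int_\Omega\Psi(z,\nabla u)\,dx=\int_\Omega\left(\Psi_t(z,\nabla u)-u_t\div\Psi_\xi(z,\nabla u)\right)dx .
\end{equation}
To see this, integrate by parts in the difference quotient with respect to $t$ and then let the increment tend to zero. Only the continuity of $u_t$ and $u_{xx}$ in $\overline Q_T$ is needed.

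\begin{lemma}\label{le:diff}
Let $u$ solve \eqref{eq:reg} and put $\D(t)=\int_\Omega Fv^{r-2}|u_{xx}|^2\,dx$. Then
\begin{equation}\label{eq:diff}
\frac1r\frac d{dt}\int_\Omega v^r\,dx+c\,\D\le C\int_\Omega\left(Fv^r+\frac{|F_x|^2}Fv^r+\frac{f^2}Fv^{r-2}\right)dx .
\end{equation}
\end{lemma}

\begin{proof}
The fields $X=F\nabla u$ and $Y=v^{r-2}\nabla u$ are normal to $\partial\Omega$, since $u$ vanishes there. By \eqref{eq:chain} with $\Psi=v^r/r$ and by the equation,
\[
\frac1r\frac d{dt}\int_\Omega v^r\,dx+\int_\Omega\div X\div Y\,dx=-\int_\Omega f\div Y\,dx\le C\int_\Omega|f|v^{r-2}|u_{xx}|\,dx .
\]
We have $\nabla X=FPu_{xx}+\nabla u\otimes F_x$ and $\nabla Y=v^{r-2}Su_{xx}$, where $S=I+(r-2)v^{-2}\nabla u\otimes\nabla u\ge I$. By \eqref{eq:P},
\[
\tr(Pu_{xx}Su_{xx})=|P^{1/2}u_{xx}S^{1/2}|^2\ge\min\{1,\mu-1\}\,|u_{xx}|^2 .
\]
Therefore $\tr(\nabla X\,\nabla Y)\ge cFv^{r-2}|u_{xx}|^2-C|F_x|v^{r-1}|u_{xx}|$. By the trace inequality in $W^{1,1}(\Omega)$, the absolute value of the boundary term in \eqref{eq:green} is at most
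\[
C\int_{\partial\Omega}Fv^r\,dS\le C\int_\Omega\left(Fv^r+|F_x|v^r+Fv^{r-1}|u_{xx}|\right)dx .
\]
Altogether,
\[
\frac1r\frac d{dt}\int_\Omega v^r\,dx+c\,\D\le C\int_\Omega\left(Fv+|F_x|v+|f|\right)v^{r-2}|u_{xx}|\,dx+C\int_\Omega(F+|F_x|)v^r\,dx .
\]
Apply Cauchy's inequality to the first integral on the right, and use $|F_x|\le F+|F_x|^2/F$ in the second.
\end{proof}

\section{Uniform estimates on the gradient of a classical solution}\label{sec:unif}

\begin{lemma}\label{le:unif}
Let $u$ solve \eqref{eq:reg} and put $\mathcal G_\epsilon=av^{\frac{p+r-2}2}+bv^{\frac{q+r-2}2}$. Then
\[
\sup_{(0,T)}\int_\Omega V^r\,dx+\int_{Q_T}\left(V^{m+2r/N}+u_t^2+\mathcal G_\epsilon^2+|\nabla\mathcal G_\epsilon|^2\right)dz\le C .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the residual terms.} Set
\[
g=1+|\nabla a|+|\nabla b|+|a_t|+|b_t|,\qquad R=g^2\,\Lg(V)^2\,V^{m+2\gamma}.
\]
From the definition of $F$,
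\[
F\ge\alpha\min\{v^{p-2},v^{q-2}\},\qquad|F_x|\le Cg\,\Lg(v)\max\{v^{p-2},v^{q-2}\}.
\]
Where $v\ge1$, this gives $|F_x|^2v^r/F\le Cg^2\Lg(v)^2v^{2\os-\us+r-2}=CR$. Where $v<1$, it gives $|F_x|^2v^r/F\le Cg^2\Lg(v)^2v^{2\us-\os+r-2}\le Cg^2$, because $r\ge\os$ and $\us\ge\mu>1$. The same distinction of cases applies to the other terms of \eqref{eq:diff}, and we obtain
\begin{equation}\label{eq:point}
Fv^r+\frac{|F_x|^2}Fv^r\le CR+\epsilon V^{2r-2},\qquad\frac{v^{r-2}}F\le CV^{r-\mu}.
\end{equation}
Young's inequality with the exponents $\frac d2$, $\frac d{d-2}$ gives $R\le C(g^d+V^{m+\kappa})$, since the strict inequality in \eqref{eq:kappa} absorbs the logarithm. By Lemma \ref{le:Lk}, we may apply Lemma \ref{le:interp} at each time, once with the exponent $m(\cdot,t)$ and once with the constant exponent $2r-2$. As $\alpha\D_m+\epsilon\D_{2r-2}\le\D$, it follows that for every $\delta>0$
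\begin{equation}\label{eq:R}
\int_\Omega\left(R+\epsilon V^{2r-2}\right)dx\le\delta\,\D+C_\delta\int_\Omega g^d\,dx .
\end{equation}

\emph{Step 2: the free term.} Let
\[
E=1+\sup_{(0,T)}\int_\Omega V^r\,dx+\int_0^T\D\,dt,\qquad J=\int_{Q_T}V^{m+2r/N}\,dz .
\]
By \eqref{eq:R}, $\int_{Q_T}R\,dz\le CE$. Since $V^m\Lg(V)^2\le R$, Lemma \ref{le:crit} gives $J\le CE^{1+2/N}$. Now insert \eqref{eq:point} and \eqref{eq:R}, with $\delta$ small, in \eqref{eq:diff} and integrate in time. The equality $\sigma=\sigma_r$ means that $r-\mu=(1-\frac2\sigma)(\mu+r-2+\frac{2r}N)$, and $\mu+r-2\le m$. Hence, by H\"older's inequality,
\[
E\le C+C\int_{Q_T}f^2V^{r-\mu}\,dz\le C+C\|f\|_{\sigma,Q_T}^2J^{1-\frac2\sigma}\le C+CE^{(1+\frac2N)(1-\frac2\sigma)} .
\]
The last exponent is less than one because $\sigma<N+2$. Thus $E$, $J$ and $\int_{Q_T}R\,dz$ are bounded by $C$.

\emph{Step 3: the remaining terms.} Since $a$ and $b$ are bounded, differentiation gives
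\[
\mathcal G_\epsilon^2+|\nabla\mathcal G_\epsilon|^2\le C\left(Fv^{r-2}|u_{xx}|^2+R\right),
\]
and the integral of the right-hand side is bounded by Step 2. Finally, use \eqref{eq:chain} with $\Psi=\frac apv^p+\frac bqv^q+\frac\epsilon rv^r$. Here $\div\Psi_\xi=u_t-f$, $0\le\Psi\le CV^r$ and $|\Psi_t|\le Cg\,\Lg(V)V^{\os}\le CR$. Therefore
\[
\int_{Q_T}u_t^2\,dz\le CE+C\int_{Q_T}R\,dz+\int_{Q_T}fu_t\,dz\le C+\frac12\int_{Q_T}u_t^2\,dz .\qedhere
\]
\end{proof}

\section{The degenerate problem. Proof of Theorems \ref{th:1}, \ref{th:2}}\label{sec:limit}

We return to the original meaning of $a,b,p,q,f,u_0$, and write $u_\epsilon$, $f_\epsilon$, $A_\epsilon(z,\xi)$ for the solution, the free term and the flux in \eqref{eq:reg}. The maps $A_\epsilon(z,\cdot)$ are monotone by \eqref{eq:P}, and $|A_\epsilon(z,\xi)|\le C(1+|\xi|)^{r-1}$. For a.e.\ $z$ they converge locally uniformly to the strictly monotone map $A(z,\cdot)$. All limits below are taken along a suitable sequence $\epsilon\to0$.

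By Lemma \ref{le:unif} and Rellich's theorem, $u_\epsilon$ converges to some $u$ strongly in $L^2(Q_T)$, and weakly in $W^{1,2}(Q_T)$ and in $L^r(0,T;W_0^{1,r}(\Omega))$. In particular, $u\in C([0,T];L^2(\Omega))$ and $u(\cdot,0)=u_0$.

\emph{Convergence of the gradients.} We use the classical monotonicity argument, cf.\ \cite{LL}. Let
\[
H_\epsilon=\left(A_\epsilon(z,\nabla u_\epsilon)-A_\epsilon(z,\nabla u)\right)\cdot\nabla(u_\epsilon-u)\ge0 .
\]
By dominated convergence, $A_\epsilon(z,\nabla u)\to A(z,\nabla u)$ in $L^{r'}(Q_T)$. Testing \eqref{eq:reg} with $u_\epsilon-u$, we find
\[
\int_{Q_T}H_\epsilon\,dz=\int_{Q_T}(f_\epsilon-\partial_tu_\epsilon)(u_\epsilon-u)\,dz-\int_{Q_T}A_\epsilon(z,\nabla u)\cdot\nabla(u_\epsilon-u)\,dz\to0 .
\]
So we may assume that $H_\epsilon\to0$ a.e. This forces $\nabla u_\epsilon\to\nabla u$ a.e. Indeed, suppose that $|\nabla(u_\epsilon-u)(z)|\ge\delta>0$ along a subsequence, on which the unit vectors $\omega_\epsilon$ in the direction of $\nabla(u_\epsilon-u)(z)$ converge to $\omega$. Then, by monotonicity,
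\[
H_\epsilon(z)\ge\delta\left(A_\epsilon(z,\nabla u+\delta\omega_\epsilon)-A_\epsilon(z,\nabla u)\right)\cdot\omega_\epsilon\to\delta\left(A(z,\nabla u+\delta\omega)-A(z,\nabla u)\right)\cdot\omega>0 .
\]

\emph{The estimates.} Lemma \ref{le:unif}, Fatou's lemma and weak lower semicontinuity give \eqref{eq:th1}. The functions $\mathcal G_\epsilon$ are bounded in $L^2(0,T;W^{1,2}(\Omega))$ and converge a.e.\ to $\mathcal G$, which gives the estimate of Theorem \ref{th:2}. Since $\os\le r$, the function $u$ has all the regularity required in Definition \ref{def:sol}.

\emph{The equation.} The fluxes $A_\epsilon(z,\nabla u_\epsilon)$ are bounded in $L^{r'}(Q_T)$ and converge a.e., hence weakly, to $A(z,\nabla u)$. Thus the equation holds in the sense of distributions, and for a.e.\ $t$
\[
\int_\Omega A(z,\nabla u)\cdot\nabla\phi\,dx=\int_\Omega(f-u_t)\phi\,dx\qquad\text{for all }\phi\in C_c^\infty(\Omega).
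\]
For a.e.\ $t$ both sides are continuous in the norm $\|\nabla\phi\|_{\os(\cdot,t),\Omega}$, because $|A(z,\nabla u)|\le C(1+|\nabla u|)^{\os-1}$ and $W_0^{1,\mu}(\Omega)\subset L^2(\Omega)$. By density, the identity holds for the time slices of any $\phi\in\mathbb W_{\os(\cdot)}(Q_T)$. Integration in $t$ gives \eqref{eq:weak}.

\emph{Uniqueness.} If $u_1,u_2$ are strong solutions, take $\phi=(u_1-u_2)\mathbf 1_{\{t<\tau\}}$ in \eqref{eq:weak} for both and subtract. Monotonicity yields $\|(u_1-u_2)(\cdot,\tau)\|_{2,\Omega}^2\le0$ for every $\tau$. This step does not use \eqref{eq:balance}. \qed

\appendix
\section{Counterexamples. Proof of Proposition \ref{pro:sharp}}\label{sec:ex}

In each example we construct $u$ first and define $f$ by the equation. By uniqueness, $u$ is the only strong solution with these data.

\subsection{Proof of (i)}
Let $a=1$, $b=0$, $0\in\Omega$, and let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $0$. Put
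\[
u=\zeta(x)\,x_1\,(|x|^2+t)^{-\lambda/2},\qquad\lambda=\frac{N+2}n<\frac Nr,\qquad f=u_t-\Delta u .
\]
Then $|\nabla u|\le C|x|^{-\lambda}$, so $u(\cdot,t)$ is bounded in $W_0^{1,r}(\Omega)$ for $t\ge0$. Also $|u_t|+|f|\le C(|x|^2+t)^{-(1+\lambda)/2}$, which belongs to $L^\sigma(Q_T)$ for every $\sigma<\frac{N+2}{1+\lambda}$. This bound exceeds $\frac{N+2}{1+N/r}=\sigma_r\ge2$, so \eqref{eq:pq}--\eqref{eq:AS} hold for suitable $\sigma$ and $d$. Near the origin, $|\nabla u|^n$ is homogeneous of degree $-(N+2)$ under parabolic dilations, so it is not integrable. Finally, $2+r+\frac4{N+2}>r+\frac{2r}N$ exactly when $r<\frac{N(N+4)}{N+2}$.

\subsection{A construction for (ii) and (iii)}
Let $p>q$ be constants, $b=1$, $\sigma=\sigma_r>2$ and $n=m+\frac{2r}N$. For $r\le N$, the reverse of \eqref{eq:balance} is
\begin{equation}\label{eq:reverse}
d\left(\frac rN-\gamma\right)<n .
\end{equation}

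\emph{Blocks.} Write $\rho=|x|$. Choose $\zeta\in C_c^\infty(0,\infty)$ with $\zeta=1$ on $[1,2]$, $\int\zeta=0$ and $|\zeta|^{q-2}\zeta$ smooth. Choose $\eta\in C_c^\infty(\mathbb R)$ with $\eta=1$ on $[-1,1]$. The function $U^0=\eta(t)\int_0^\rho\zeta$ has compact support, and $\mathsf f^0=U_t^0-\div(|\nabla U^0|^{q-2}\nabla U^0)$ is bounded. On $K=\{1<\rho<2,\ |t|<1\}$ we have $U^0_\rho=1$.

Given $\phi(\rho,t),\psi(\rho,t)\in C_c^\infty(K)$ with
\begin{equation}\label{eq:adm}
1+\phi_\rho>0,\qquad(1+\phi_\rho)^{q-1}\le1+\psi,
\end{equation}
set
\[
U=U^0+\phi,\qquad\mathsf a=\frac{1+\psi-(1+\phi_\rho)^{q-1}}{(1+\phi_\rho)^{p-1}},\qquad\mathsf f=\mathsf f^0+\phi_t-\div\left(\psi\frac x\rho\right).
\]
Then $0\le\mathsf a\in C_c^\infty(K)$, and the flux of $U$ on $K$ equals $(1+\psi)x/\rho$. Hence $U$ solves the equation in $\mathbb R^{N+1}$ with the coefficients $\mathsf a,1$ and the free term $\mathsf f$.

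\emph{Scaling.} For $\nu,\Lambda>0$ let $\ell=\nu\Lambda^{-r/N}$ and $\tau=\ell^2\Lambda^{2-q}$. The functions
\[
(u,a,f)(x,t)=\left(\Lambda\ell\,U,\ \Lambda^{-\gamma}\mathsf a,\ \Lambda^{q-1}\ell^{-1}\mathsf f\right)(x/\ell,t/\tau)
\]
again satisfy the equation, and their supports shrink to a point as $\Lambda\to\infty$. A change of variables multiplies the relevant quantities by the following factors:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
\sup_t\|\nabla u\|_r^r\ \text{ and }\ \|\nabla|\nabla u|^{m/2}\|_2^2&\nu^N\\
\|\nabla(a|\nabla u|^{(m+\gamma)/2})\|_2^2&\nu^N\Lambda^{-\gamma}\\
\|f\|_\sigma^\sigma\ \text{ and }\ \|u_t\|_\sigma^\sigma&\nu^{N+2-\sigma}\\
\|\nabla a\|_d^d&\vartheta:=\nu^{N+2-d}\Lambda^{d(r/N-\gamma)-n}\\
\|a_t\|_d^d&(\ell/\tau)^d\,\vartheta
\end{array}
\]
By \eqref{eq:reverse}, $\vartheta\to0$ as $\Lambda\to\infty$.

\emph{Summation.} For each $j\ge1$ we shall take $\nu=2^{-j}$ and a block with $\|\mathsf f\|_\sigma+\|U_t\|_\sigma\le C$. We shall choose the parameters so that the scaled block $(u_j,a_j,f_j)$ satisfies
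\begin{equation}\label{eq:small}
a_j\le1,\qquad\|\nabla a_j\|_d+\|\partial_ta_j\|_d\le2^{-j},\qquad\sup_t\|\nabla u_j\|_p\le C,
\end{equation}
with $C$ independent of $j$. Taking $\Lambda$ large, we can translate the supports into $Q_T$ so that they occupy disjoint time intervals. Then $a=\sum a_j$ and $f=\sum f_j$ satisfy \eqref{eq:ab}, \eqref{eq:data}, and $u=\sum u_j$ is a strong solution with $u_0=0$.

Fix $\chi(\rho,t),\chi_1(\rho,t)\in C_c^\infty(K)$ with values in $[0,1]$, such that $\chi(\frac32,0)=1$ and $\chi_1=1$ on $\operatorname{supp}\chi$.

\subsection{Proof of (ii)}
Take $M=2^{Nj}$ and
\[
\phi=Mh^2\chi\sin(\rho/h),\qquad\psi=C_Mh\,\chi_1 .
\]
If $C_M$ is large, \eqref{eq:adm} holds for all small $h$. As $h\to0$, we have $U\to U^0$ in $C^1$, and $\mathsf f\to\mathsf f^0$, $\mathsf a\to0$, $\mathsf a_t\to0$ uniformly, while $\nabla\mathsf a$ and $U_{xx}$ stay bounded. On $K$ we have $U_{\rho\rho}=-M\chi\sin(\rho/h)+O(h)$. Hence $\|\nabla|\nabla U|^{m/2}\|_{2,K}\ge2c_0M$ for small $h$, with $c_0>0$ independent of $M$.

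Choose first $\Lambda$ large and then $h$ small. By the table, \eqref{eq:small} holds, and the $L^2$ norm of $\nabla\mathcal G$ over the image of $K$ is at least $c_0\nu^{N/2}M=c_02^{Nj/2}$. So $\nabla\mathcal G\notin L^2(Q_T)$ for the sum.

\subsection{Proof of (iii)}
The given numbers satisfy \eqref{eq:pq} and \eqref{eq:AS}, since $q>\frac43$, $\gamma=0.33<\frac13$ and $d>13.49$. Moreover $\sigma_r=2.5$, and \eqref{eq:reverse} reads $2.38<2.5$. Here $\tau=\nu\ell$ and $p<r$. Thus \emph{every} fixed block satisfies \eqref{eq:small} once $\Lambda$ is large.

Let $\Theta$ be smooth and $1$-periodic, with $\Theta'\ge-\frac12$ and $\int_0^1(\Theta')^2\ge j\,2^{4j}$. For instance, let $\Theta'+\frac12$ be a narrow bump of mass $\frac12$ in each period. Take
\[
\phi=h\,\chi(\rho,t/h)\,\Theta(\rho/h),\qquad\psi=C_\Theta\,\chi_1(\rho,t/h).
\]
Since $\phi_\rho=\chi\Theta'+O(h)$, \eqref{eq:adm} holds if $C_\Theta$ is large and $h$ is small. The functions $\phi_t,\psi,\psi_\rho$ are bounded independently of $h$ and vanish for $|t|>h$. Hence $\mathsf f\to\mathsf f^0$ and $U_t\to U_t^0$ in $L^\sigma$ as $h\to0$. On the other hand,
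\[
\int|\nabla U(x,0)|^2\,dx\ge\int_1^2(1+\phi_\rho(\rho,0))^2\,d\rho\to1+\int_0^1(\Theta')^2\cdot\int_1^2\chi(\rho,0)^2\,d\rho .
\]
Choose first $h$ small and then $\Lambda$ large. Since $\nu^N=2^{-4j}$, the continuous function $t\mapsto\|\nabla u_j(\cdot,t)\|_2^2$ has maximum at least $c_0j$, with $c_0>0$ independent of $j$. Therefore $|\nabla u|\notin L^\infty(0,T;L^2(\Omega))$. \qed

\end{document}
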